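\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\bt}{\mathbf t}
\newcommand{\bd}{\mathbf d}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Def}{Def}

\begin{document}

\title[Exact criteria for panelization]{Exact criteria for the panelization of multi-centered deformation spaces}
\author{Claude}
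\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubouloz and Mayeux compared the deformation space of a chain of closed subschemes with iterated deformation spaces of shorter chains, and gave sufficient conditions for the resulting panelization morphisms to be isomorphisms. We give necessary and sufficient conditions, over arbitrary schemes. When the divisors are transverse to the chain, and in particular for the Verdier--Rost space of any chain, the obstruction is an explicit family of Valabrega--Valla modules. Without transversality, we determine when a panelization morphism and all its partial versions are isomorphisms. We also show that panelization holds in every ambient scheme, however the divisors meet one another, if the intermediate members of the chain are smooth or if the members are regularly immersed in each other.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

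This article determines when the deformation space of a chain of closed immersions can be built in several steps, by deforming first along some members of the chain and then along the others.

Let $X_n\subset\dots\subset X_1$ be closed subschemes of a scheme $X$, with ideals $M_1\subset\dots\subset M_n$. Let $D_1,\dots,D_n$ be locally principal closed subschemes with local equations $d_i$, and put $I=\{1,\dots,n\}$. Using the multi-centered dilatations of \cite{Ma}, Dubouloz and Mayeux \cite{DM} attach to these data the $X$-scheme $\D_I$ which is locally the spectrum of
\[
\mathcal O_X\Big[\frac{M_n}{d_n},\ \frac{M_{n-1}}{d_{n-1}d_n},\ \dots,\ \frac{M_1}{d_1\cdots d_n}\Big].
\]
If the chain is the product of a chain $Z_n\subset\dots\subset Z_0$ with $\A^n$ and the $D_i$ are the coordinate hyperplanes, this is their \emph{Verdier--Rost space}. It is the deformation to the normal cone for $n=1$, and Rost's double deformation space \cite{Ro} for $n=2$.

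Given $J\subset I$, one can form $\D_J$ and then deform it along the strict transforms of the remaining $X_i$. The result maps to $\D_I$ by the \emph{panelization morphism} $\Theta_J$, which need not be an isomorphism \cite[Example 3.4]{DM}. The main theorems of \cite{DM} give sufficient conditions, under the standing assumption that every $D_j$ cuts out a Cartier divisor on every $X_i$. The first \cite[Theorem 3.7]{DM} requires two infinite families of identities between ideals, called $(R_1)$ and $(R_2)$. The second \cite[Theorem 3.10]{DM} treats all $J$ at once. It requires $X$ to be locally Noetherian, and all the $X_i$ and $D_i$ to be locally defined by parts of a single regular sequence. Panelization is the tool by which the strata of $\D_I$ are computed in \cite{DM}. For flags of smooth schemes it is also used by D\'eglise, Feld and Jin \cite{DFJ} in their work on Gysin functoriality.

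We replace the first theorem by equivalences. Let $i\notin J$, and let $\alpha\ne0$ be a multi-index supported on the elements of $J$ larger than $i$. Put
\[
V(i,\alpha)=\frac{M_i\cap M^\alpha}{M_iM^{\alpha'}},\qquad M^\alpha=\prod_jM_j^{\alpha_j},
\]
where $\alpha'$ is obtained by subtracting $1$ from the first nonzero entry of $\alpha$. If the divisors are transverse to the chain, then \emph{$\Theta_J$ is an isomorphism if and only if each $V(i,\alpha)$ restricts to zero on $D_i\cap\bigcap_{\alpha_j>0}D_j$} (Theorem \ref{thm:transverse}). No finiteness hypothesis is needed. In particular, for the Verdier--Rost space of an arbitrary chain, $(R_1)$ is necessary and sufficient, and $(R_2)$ can be discarded.

Without transversality, $(R_1)$ is neither necessary nor sufficient. In that generality, Theorem \ref{thm:criterion} gives an exact criterion for $\Theta_J$ to be an isomorphism for every set of indices between $J$ and $I$. Theorem \ref{thm:universal} gives one for $\Theta_J$ to be an isomorphism after every flat base change and for every choice of the divisors $D_i$, $i\notin J$.

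We also remove most hypotheses from the second theorem (Corollary \ref{cor:unconditional}). Under the standing assumption, all the $\Theta_J$ are isomorphisms if the immersions $X_n\subset\dots\subset X_1$ are regular. The same holds if $X_1,\dots,X_{n-1}$ are smooth over a base, however singular $X_n$ may be. In both cases the ambient scheme $X$ is arbitrary, and the divisors may be tangent or equal.

For a single pair of ideals, the algebra involved is classical. The modules $(M_1\cap M_2^r)/M_1M_2^{r-1}$ go back to Valabrega and Valla \cite{VV}. They form the kernel of the map from Aluffi's quasi-symmetric algebra \cite{Al} onto the Rees algebra of $M_2/M_1$, and they vanish if $M_2/M_1$ is of linear type; see \cite[\S2.1]{NS}, and \cite{Ke} for blow-ups along such ideals. What is added here is the treatment of chains and of general divisors, and the converse implications.

The paper is arranged as follows. Section \ref{sec:prelim} recalls the constructions of \cite{DM}. Section \ref{sec:transforms} describes the source and target of $\Theta_J$ through strict and controlled transforms. Section \ref{sec:iso} contains the general criteria and the two unconditional settings. Section \ref{sec:transverse} treats transverse data, and Section \ref{sec:VR} applies the results to Verdier--Rost spaces and their polyptychs. Appendix \ref{app} proves two lemmas on Koszul homology.

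\section{Preliminaries}\label{sec:prelim}

\subsection{Deformation data and local affine models}
A \emph{deformation datum} on a scheme $X$, indexed by a finite totally ordered set $I$, consists of closed subschemes $X_i$, with $X_j\subset X_i$ for $i\le j$, and of locally principal closed subschemes $D_i$. Every subset of $I$ defines a sub-datum. For $S\subset I$ and $i\in I$ we write $S_{\ge i}=\{s\in S:s\ge i\}$, and similarly $S_{>i}$ and $S_{<i}$. Throughout, $J$ is a subset of $I$ and $K=I\setminus J$. In the examples, $k$ is a field.

All constructions below are affine over $X$, and all assertions are local on $X$. We therefore work in a \emph{local affine model}
\[
X=\Spec A,\qquad X_i=V(M_i),\qquad D_i=V(d_i),
\]
and use the same letters for modules and for the quasi-coherent sheaves to which they glue. Put $d_S=\prod_{s\in S}d_s$. The deformation space $\sigma_S:\D_S\to X$ of the sub-datum indexed by $S$ is the spectrum of the $A$-subalgebra
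\[
R_S=A\big[M_s/d_{S_{\ge s}}:s\in S\big]\subset A[1/d_S].
\]

\subsection{Panels}
For $i\in K$, the deformation space of the restriction to $X_i$ of the sub-datum indexed by $J$ is the spectrum of the image of $R_J$ in $(A/M_i)[1/d_J]$. It is thus the closed subscheme of $\D_J$ with ideal
\[
P_{J,i}=R_J\cap M_iA[1/d_J].
\]
We call it the \emph{strict transform} of $X_i$. The strict transforms and the subschemes $\sigma_J^{-1}D_i$, for $i\in K$, form a deformation datum on $\D_J$. Its deformation space is the \emph{$J$-th panel} $\D\D_J$ of \cite[Definition 2.11]{DM}, which is the spectrum of
\[
B_J=R_J\big[P_{J,i}/d_{K_{\ge i}}:i\in K\big]\subset R_J[1/d_K]\subset A[1/d_I].
\]

\subsection{The regularity conditions of Dubouloz and Mayeux}
Let $M^\alpha$ and $\alpha'$ be as in the introduction, for $\alpha\in\N^I$. A pair $(i,\alpha)$ is \emph{$J$-admissible} if $i\in K$, $\alpha\ne0$ and $\supp\alpha\subset J_{>i}$. For such a pair $M_iM^{\alpha'}\subset M_i\cap M^\alpha$, and $V(i,\alpha)$ denotes the quotient. The hypotheses of \cite[Theorem 3.7]{DM} are the following three conditions. None of them is assumed below unless stated.
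\begin{itemize}[leftmargin=3em]
\item[$(C)$] For all $i,j\in I$, the element $d_j$ is a non-zero-divisor on $A/M_i$.
\item[$(R_1)$] $V(i,\alpha)=0$ for every $J$-admissible pair.
\item[$(R_2)$] For every $i\in K$ with $J_{>i}\neq\emptyset$ and every finite family of pairs $(\alpha^e,\beta^e)\in\N^{J_{>i}}\times\N^J$,
\[
\textstyle M_i\cap\sum_eM^{\alpha^e}\prod_jd_j^{\beta^e_j}=\sum_e(M_i\cap M^{\alpha^e})\prod_jd_j^{\beta^e_j}.
\]
\end{itemize}

\section{Strict and controlled transforms}\label{sec:transforms}

\begin{dfn}
For $i\in K$, the \emph{controlled transform} of $X_i$ is the closed subscheme of $\D_J$ defined by the ideal
\[
N_{J,i}=\sum_{l\in J_{<i}\cup\{i\}}\frac{M_l}{d_{J_{\ge l}}}\,R_J .
\]
\end{dfn}

The set $M_i/d_{J_{\ge i}}$ does lie in $R_J$: either $J_{>i}$ is empty, or this set is contained in $M_j/d_{J_{\ge j}}$ for $j=\min J_{>i}$. The ideal $N_{J,i}$ appears in \cite[Lemma 2.12]{DM}, and \cite[Proposition 2.15]{DM} shows that $(C)$, $(R_1)$ and $(R_2)$ together imply $N_{J,i}=P_{J,i}$.

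\begin{lem}\label{lem:basic}
The following hold for every deformation datum.
\begin{enumerate}
\item $P_{J,i}=\bigcup_r(N_{J,i}:d_J^r)$. Both $P_{J,i}$ and $N_{J,i}$ increase with $i\in K$.
\item The formation of $R_J$, $P_{J,i}$, $N_{J,i}$ and $B_J$ commutes with flat base change.
\item If $d_h$ is a unit, deleting $h$ from the index sets changes none of the rings $R_I$, $R_J$, $B_J$, and none of the ideals $P_{J,i}$, $N_{J,i}$ with $i\ne h$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first assertion holds because $N_{J,i}[1/d_J]=M_iA[1/d_J]$. Let $i<i'$ be in $K$, and let $l$ be the least element of $J_{>i}\cup\{i'\}$. Then $M_i/d_{J_{\ge i}}\subset M_l/d_{J_{\ge l}}\subset N_{J,i'}$. The other generators of $N_{J,i}$ are among those of $N_{J,i'}$. The assertion for $P_{J,i}$ is clear.

(ii) These objects are defined by images and kernels.

(iii) In each defining list of generators, the set indexed by $h$, if present, is redundant. Up to a unit it is contained in the next set of the list, or in the base ring if there is no next set.
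\end{proof}

The next proposition constructs $\Theta_J$ without the hypothesis $(C)$ of \cite[Proposition 3.2]{DM}.

\begin{prop}\label{prop:theta}
For every deformation datum and every $J\subset I$, we have in $A[1/d_I]$
\[
R_I=R_J\big[N_{J,i}/d_{K_{\ge i}}:i\in K\big]\subset B_J.
\]
Hence there is a unique $X$-morphism $\Theta_J:\D\D_J\to\D_I$. It is an isomorphism if and only if $P_{J,i}/d_{K_{\ge i}}\subset R_I$ for all $i\in K$, in every local affine model.
\end{prop}

\begin{proof}
Call $R'$ the ring in the middle. The image of $R_J$ lies in $R_I$. For $l\in J_{<i}\cup\{i\}$, the product $d_{J_{\ge l}}d_{K_{\ge i}}$ divides $d_{I_{\ge l}}$. Thus $R'\subset R_I$.

Conversely, let $l\in I$. If $K_{\ge l}$ is empty, then $M_l/d_{I_{\ge l}}$ comes from $R_J$. Otherwise put $i=\min K_{\ge l}$. Then $l\in J_{<i}\cup\{i\}$ and $d_{I_{\ge l}}=d_{J_{\ge l}}d_{K_{\ge i}}$, so $M_l/d_{I_{\ge l}}\subset R'$. This proves the equality, and $R'\subset B_J$ because $N_{J,i}\subset P_{J,i}$.

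Since $d_I$ is a non-zero-divisor in $B_J$, the inclusion is the only $A$-algebra homomorphism $R_I\to B_J$. These inclusions therefore glue. The last assertion follows from the definition of $B_J$.
\end{proof}

\section{Panelization isomorphisms}\label{sec:iso}

\subsection{An exact criterion}
For $J\subset I'\subset I$, let $\Theta_{J,I'}$ be the $J$-th panelization morphism of the sub-datum indexed by $I'$.

\begin{dfn}
A deformation datum is \emph{$J$-panelizable} if $\Theta_{J,I'}$ is an isomorphism whenever $J\subset I'\subset I$.
\end{dfn}

Conditions $(C)$, $(R_1)$ and $(R_2)$ pass to these sub-data, so $J$-panelizability is what \cite[Theorem 3.7]{DM} actually provides. To characterize it, we use an analogue of the Ratliff--Rush closure \cite{RR} adapted to one chart of a blow-up:
\[
\widetilde N_{J,i}=\bigcup_{r\ge0}\Big(N_{J,i}\,(N_{J,i}+d_iR_J)^r:d_i^r\Big).
\]
This is an increasing union of ideals of $R_J$, and
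\begin{equation}\label{eq:sandwich}
N_{J,i}\subset\widetilde N_{J,i}\subset\textstyle\bigcup_r(N_{J,i}:d_i^r).
\end{equation}

\begin{thm}\label{thm:criterion}
Consider a deformation datum on a scheme $X$ such that $D_i\cap X_i$ is a Cartier divisor on $X_i$ for every $i\in K$. The following are equivalent.
\begin{enumerate}
\item The datum is $J$-panelizable.
\item $\Theta_{J,J\cup\{i\}}$ is an isomorphism for every $i\in K$.
\item $P_{J,i}=\widetilde N_{J,i}+d_iP_{J,i}$ for every $i\in K$, in every local affine model.
\end{enumerate}
If $X$ is locally Noetherian, \textup{(iii)} means that $\widetilde N_{J,i}$ defines the strict transform of $X_i$ in a neighborhood of $\sigma_J^{-1}D_i$.
\end{thm}

\begin{proof}
We omit the index $J$ from the ideals. The ring $R_J/P_i$ embeds in $(A/M_i)[1/d_J]$, so $d_i$ is a non-zero-divisor on it. By \eqref{eq:sandwich}, $\widetilde N_i\subset P_i$. The last assertion now follows from Nakayama's lemma applied to $P_i/\widetilde N_i$. Clearly (i) implies (ii).

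Assume (ii) and let $p\in P_i$. By Proposition \ref{prop:theta}, $p/d_i\in R_J[N_i/d_i]$. Since
\[
(N_i+d_iR_J)^{r+1}=d_i^{r+1}R_J+N_i(N_i+d_iR_J)^r,
\]
we can write $p/d_i=a+g/d_i^{r+1}$ for some $r$, with $a\in R_J$ and $g\in N_i(N_i+d_iR_J)^r$. Hence $d_i^{r+s}(p-d_ia)=d_i^sg$ in $R_J$ for some $s$, which gives $p-d_ia\in\widetilde N_i$. It follows that $d_ia\in P_i$, and so $a\in P_i$. This proves (iii).

Assume (iii). It is inherited by the sub-data containing $J$, so it suffices to treat $I'=I$. We show by descending induction on $i\in K$ that $P_i/d_{K_{\ge i}}\subset R_I$. Put $e=d_{K_{>i}}$. Then $P_i/e\subset R_I$. Indeed, this is clear if $i=\max K$, and otherwise it follows from the induction hypothesis for $i'=\min K_{>i}$, since $P_i\subset P_{i'}$. By Proposition \ref{prop:theta}, $R_I$ contains $N_i/(d_ie)$, and hence also $N_i/d_i$. So for $f\in\widetilde N_i$ and suitable $r$,
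\[
\frac f{d_ie}\in\frac{N_i}{d_ie}\Big(\frac{N_i+d_iR_J}{d_i}\Big)^r\subset R_I .
\]
Therefore $P_i/(d_ie)=\widetilde N_i/(d_ie)+P_i/e\subset R_I$.
\end{proof}

For high multiples of the divisors $D_i$, $i\in K$, the criterion involves only the square of the ideal $N_{J,i}$. Put $N_{J,i}^{(2)}=\bigcup_r(N_{J,i}^2:d_i^r)$.

\begin{cor}\label{cor:multiples}
In Theorem \ref{thm:criterion}, assume that $X$ is Noetherian. For positive integers $(m_i)_{i\in K}$, consider the datum obtained by replacing $D_i$ with $m_iD_i$ for $i\in K$. The following are equivalent.
\begin{enumerate}
\item This datum is $J$-panelizable for some choice of the $m_i$.
\item It is $J$-panelizable whenever all the $m_i$ are large enough.
\item For every $i\in K$, $P_{J,i}=N_{J,i}+N_{J,i}^{(2)}$ in a neighborhood of $\sigma_J^{-1}D_i$.
\end{enumerate}
\end{cor}

\begin{proof}
Fix $i$ and omit the indices. The ideals $P$ and $N$ do not depend on the multiplicities. Let $\widetilde N[m]$ be the closure of $N$ formed with $d^m$. The inclusions $N^2\subset N(N+(d^m))$ and $N(N+(d^m))^r\subset d^{mr}N+N^2$ give
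\[
N+(N^2:d^m)\subset\widetilde N[m]\subset N+N^{(2)}\subset P.
\]
Since $\D_J$ is Noetherian, $\widetilde N[m]=N+N^{(2)}$ for large $m$. Now apply Theorem \ref{thm:criterion}.
\end{proof}

The following three examples satisfy $(C)$.

\begin{ex}[$(R_1)$ is not sufficient]\label{ex:notsuff}
Take $A=k[\pi,x,y]$, $M_1=(\pi x-y^2)$, $M_2=(x,y)$, $d_1=d_2=\pi$ and $J=\{2\}$. The order along $M_2$ is additive and $\pi x-y^2$ has order one, so $(R_1)$ holds. With $u=x/\pi$ and $v=y/\pi$ we have
\[
R_J=k[\pi,u,v],\qquad P_{J,1}=(u-v^2),\qquad N_{J,1}=\pi P_{J,1}.
\]
Thus $R_I=R_J$, whereas $B_J$ contains $(u-v^2)/\pi$. So $\Theta_J$ is not an isomorphism, although both immersions $X_i\subset X$ are regular.
\end{ex}

\begin{ex}[$(R_1)$ is not necessary]\label{ex:notnec}
Let $e,m\ge1$. Take $A=k[\pi,y,z]/(z^2-y^{e+2})$, $M_1=(z)$, $M_2=(y,z)$, $d_1=\pi^m$, $d_2=\pi$ and $J=\{2\}$. Condition $(R_1)$ fails at every point of $X_2$, because $z^2$ lies in $M_1\cap M_2^3$ but not in $M_1M_2^2$. With $v=y/\pi$ and $w=z/\pi$ we have
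\[
R_J=k[\pi,v,w]/(w^2-\pi^ev^{e+2}),\qquad N_{J,1}=(w),\qquad P_{J,1}=(w,v^{e+2}).
\]
We claim that $\Theta_J$ is an isomorphism exactly when $m\ge e$. If $m\ge e$, then $\pi^mv^{e+2}\in N_{J,1}^2$, so $\widetilde N_{J,1}=P_{J,1}$. If $m<e$, map $R_J[1/\pi]$ to $k[s^{\pm1}]$ by
\[
\pi\mapsto s^{2(e+2)},\qquad v\mapsto s^{2(m-1)},\qquad w\mapsto s^{(e+2)(e+m-1)}.
\]
This sends $R_I=R_J[w/\pi^m]$ into $k[s]$, and sends $v^{e+2}/\pi^m\in B_J$ to $s^{-2(e+2)}$. In particular, the threshold in Corollary \ref{cor:multiples} can be any positive integer.
\end{ex}

\begin{ex}[The sub-data matter]
Take $A=k[\pi,x]$, $M_1=(x^2)$, $M_2=M_3=(x)$, $d_1=d_2=d_3=\pi$ and $J=\{3\}$. Then $R_I=B_J=k[\pi,x/\pi^2]$, so $\Theta_J$ is an isomorphism. But $\Theta_{J,\{1,3\}}$ corresponds to the proper inclusion $k[\pi,u]\subset k[\pi,u,u^2/\pi]$, where $u=x/\pi$. Theorem \ref{thm:transverse} will show that this cannot happen for transverse data.
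\end{ex}

\subsection{Panelization for all choices of the remaining divisors}
Conditions $(R_1)$ and $(R_2)$ are stable under flat base change and do not involve the $D_i$ with $i\in K$. The next theorem identifies the weakest sufficient condition with these two properties. Its first implication is, under $(C)$, the argument proving \cite[Theorem 3.7]{DM}.

\begin{thm}\label{thm:universal}
For any deformation datum on a scheme $X$ and any $J\subset I$, the following are equivalent.
\begin{enumerate}
\item For every $i\in K$, the strict and controlled transforms of $X_i$ in $\D_J$ coincide.
\item $\Theta_J$ is an isomorphism after every flat base change $X'\to X$, followed by any replacement of the divisors indexed by $K$ with locally principal closed subschemes of $X'$.
\item $\Theta_J$ is an isomorphism after base change to $\A^K_X$, followed by the replacement of the divisors indexed by $K$ with the coordinate hyperplanes.
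\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{lem:basic}(ii) and Proposition \ref{prop:theta} show that (i) implies (ii), of which (iii) is a special case. Assume (iii), and let $(t_h)_{h\in K}$ be the coordinates. For $p\in P_{J,i}$, Proposition \ref{prop:theta} gives
\[
p/t_{K_{\ge i}}\in R_J\big[t_h,\ N_{J,h}/t_{K_{\ge h}}:h\in K\big].
\]
A product of these generators in which $t_i$ has negative exponent involves a factor from some $N_{J,h}$ with $h\le i$. Its coefficient therefore lies in $N_{J,i}$, by Lemma \ref{lem:basic}(i). Comparing coefficients gives $p\in N_{J,i}$.
\end{proof}

\subsection{Two settings for unconditional panelization}
A closed immersion is \emph{$H_1$-regular} if its ideal is locally generated by a finite family whose first Koszul homology vanishes. Regular and Koszul-regular immersions are $H_1$-regular, and $H_1$-regular immersions are stable under composition, by (K2) in Appendix \ref{app}.

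\begin{thm}\label{thm:settings}
Let $i\in K$, and write $J_{>i}=\{j_1<\dots<j_m\}$ and $j_0=i$. Assume that $D_j\cap X_i$ is a Cartier divisor on $X_i$ for every $j\in J_{<i}$, and that one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item There is a morphism $X\to B$ such that $X_i$ is formally smooth over $B$.
\item For $1\le l\le m$, the immersion $X_{j_l}\subset X_{j_{l-1}}$ is $H_1$-regular and $D_{j_l}\cap X_{j_l}$ is a Cartier divisor on $X_{j_l}$.
\end{enumerate}
Then $P_{J,i}=N_{J,i}$.
\end{thm}

\begin{proof}
Put $C=A/M_i$. We must show that $R_J/N_{J,i}\to C[1/d_J]$ is injective. Let $J^+=J_{>i}$. The generators of $R_J$ indexed by $J_{<i}$ lie in $N_{J,i}$, so the natural map $R_{J^+}/N_{J^+,i}\to R_J/N_{J,i}$ is surjective. The map $C[1/d_{J^+}]\to C[1/d_J]$ is injective by assumption. It therefore suffices to treat $J^+$, and we assume $J=J^+$. Put $M=M_i$ and $d=d_J$.

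(a) We may assume that $B$ is affine. We claim that every ideal $\mathfrak a\supset M$ satisfies
\begin{equation}\label{eq:VV}
M\cap\mathfrak a^r=M\mathfrak a^{r-1}\qquad(r\ge1).
\end{equation}
(Compare the independence of the quasi-symmetric algebra from the nonsingular ambient space in \cite{Al}.) Both sides contain $M^r$, so to prove \eqref{eq:VV} we may replace $A$ with $A/M^r$. By formal smoothness, $A\to A/M$ then has a section. Thus $A=A_0\oplus M$ for a subring $A_0$, and $\mathfrak a=\mathfrak a_0\oplus M$ with $\mathfrak a_0=\mathfrak a\cap A_0$. Consequently $\mathfrak a^r=\mathfrak a_0^r\oplus M\mathfrak a^{r-1}$, which proves the claim.

Now take $\mathfrak a=M+\sum_{j\in J}d_{J_{<j}}M_j+dA$, so that $R_J=\bigcup_{r\ge1}\mathfrak a^r/d^r$. Let $f\in\mathfrak a^r$ be such that $f/d^r\in P_{J,i}$. For some $s$ we have $d^sf\in M\cap\mathfrak a^{r+s}=M\mathfrak a^{r+s-1}$. Hence $f/d^r\in(M/d)R_J=N_{J,i}$.

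(b) After shrinking $X$, choose finite families $x_l$ in $A$ whose images in $A/M_{j_{l-1}}$ are $H_1$-regular and generate $M_{j_l}/M_{j_{l-1}}$. Near a point outside $X_{j_l}$ we take the family $(1)$. Put $c_l=d_{j_l}$. By (K2), each family $(x_1,\dots,x_l,c_l)$ is $H_1$-regular in $C$.

Since $M_{j_l}=M+(x_1,\dots,x_l)$, the $C$-algebra $R_J/N_{J,i}$ is generated by the families $x_l/(c_l\cdots c_m)$. We obtain homomorphisms
\[
C[u_1,\dots,u_m]/(c_l\cdots c_mu_l-x_l)_{1\le l\le m}\twoheadrightarrow R_J/N_{J,i}\longrightarrow C[1/d].
\]
Their composite is injective by Lemma \ref{lem:presentation}. Hence the second one is injective.
\end{proof}

\begin{cor}\label{cor:unconditional}
Let $X$ be any scheme over a base $B$, with a deformation datum indexed by $\{1,\dots,n\}$ which satisfies $(C)$. Assume that for each $i<n$, either $X_i$ is formally smooth over $B$, or all the immersions in the chain $X_n\subset\dots\subset X_i$ are $H_1$-regular. Then $\Theta_J$ is an isomorphism for every $J\subset I$.
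\end{cor}

\begin{proof}
Theorem \ref{thm:settings} applies to every $i\in K$, condition (b) being empty for $i=n$. Conclude by Theorem \ref{thm:universal}.
\end{proof}

The hypotheses of \cite[Theorem 3.10]{DM} imply $(C)$ and the regularity of the immersions $X_{i+1}\subset X_i$, so that theorem is a special case.

\begin{ex}
Take $A=k[\pi,x]$, $M_1=M_2=M_3=(x)$, $d_1=d_2=\pi$ and $d_3=\pi+x$. By Corollary \ref{cor:unconditional}, every $\Theta_J$ is an isomorphism. Yet $(R_2)$ fails for $J=\{2,3\}$, since $M_1\cap(d_2,d_3)=(x)$ differs from $M_1d_2+M_1d_3=(\pi x,x^2)$.
\end{ex}

\section{Transverse deformation data}\label{sec:transverse}

Write $\bd_S$ for the family $(d_s)_{s\in S}$. An $A$-module $E$ is \emph{$\bd$-regular} if the Koszul homology $H_p(\bd_S;E)$ vanishes for all $p>0$ and all $S\subset I$. Equivalently, $d_h$ is a non-zero-divisor on $E/(\bd_S)E$ whenever $h\notin S$. Direct sums of $\bd$-regular modules are $\bd$-regular. By the long exact sequence, so is the kernel of a surjection between $\bd$-regular modules.

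\begin{dfn}
A deformation datum is \emph{transverse} if, in every local affine model, the modules $A/M^\alpha$ and $A/(M^\alpha+M_i)$ are $\bd$-regular for all $\alpha\in\N^I$ and $i\in I$.
\end{dfn}

This restricts the position of the divisors and not the singularities of the chain. It holds, for instance, if these modules are flat over $\Z[t_i:i\in I]$, with $t_i$ acting as $d_i$.

\subsection{The graded model and its specialization}
Fix $i\in I$ and $S\subset I\setminus\{i\}$, and let $\bt=(t_j)_{j\in S}$ be indeterminates. Let
\[
\cN_S\subset\cP_S\subset\cR_S\subset\cL=A[\bt^{\pm1}]
\]
be the objects $N_{S,i}\subset P_{S,i}\subset R_S$ formed over $A[\bt]$, with the extended ideals $M_hA[\bt]$ and with $t_j$ in place of $d_j$. They are $\Z^S$-graded. Put $\cT_S=\cP_S/\cN_S$.

For $\beta\in\N^S$ and $j\in S$, put $|\beta|_j=\sum_{h\le j}\beta_h$. For $\nu\in\Z^S$, define $\alpha(\nu)\in\N^S$ by
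\[
|\alpha(\nu)|_j=\max\big(\{0\}\cup\{\nu_h:h\le j\}\big).
\]
Every $\beta\in\N^S$ arises in this way, from $\nu=(|\beta|_j)_j$.

\begin{lem}\label{lem:graded}
Let $\alpha=\alpha(\nu)$. The ideal of coefficients of $\bt^{-\nu}$ is $M^\alpha$ in $\cR_S$, and $M_i\cap M^\alpha$ in $\cP_S$. In $\cN_S$ it is $M_iM^{\alpha'}$ if $(i,\alpha)$ is $S$-admissible. Otherwise it is $M_i\cap M^\alpha$, which then equals $M_i$ or $M^\alpha$.

In particular, $\cT_S$ is a direct sum of modules $V(i,\alpha)$ with $(i,\alpha)$ $S$-admissible, and each of these modules occurs.
\end{lem}

\begin{proof}
If $|\beta|_j\ge|\gamma|_j$ for all $j$, then $M^\beta\subset M^\gamma$. Indeed, when the factors of both products are listed by increasing index, the $l$-th factor of $M^\gamma$ contains the $l$-th factor of $M^\beta$.

As an $A[\bt]$-module, $\cR_S$ is the sum of the modules generated by the sets $M^\beta\prod_jt_j^{-|\beta|_j}$. So the ideal of coefficients of $\bt^{-\nu}$ is the sum of the $M^\beta$ with $|\beta|_j\ge\nu_j$ for all $j$. This condition is equivalent to $|\beta|_j\ge|\alpha|_j$ for all $j$, so the sum is $M^\alpha$. The assertion for $\cP_S=\cR_S\cap M_i\cL$ follows.

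If $\alpha=0$, then $\nu\le0$ and $M_i\bt^{-\nu}\subset\cN_S$. If $\alpha_j>0$ for some $j<i$, then $M^\alpha\bt^{-\nu}\subset(M_j/t_{S_{\ge j}})\cR_S\subset\cN_S$. In both cases $\cN_S$ and $\cP_S$ agree in this degree.

Suppose finally that $(i,\alpha)$ is $S$-admissible. Then $\nu_j\le0$ for $j<i$, and $|\alpha'|_j=\max(0,|\alpha|_j-1)$ for all $j$. Each defining generator of $\cN_S$ has coefficient in $M_i$ and exponent $-1$ in every $t_j$ with $j>i$. If its product with $M^\beta\prod_jt_j^{-|\beta|_j}A[\bt]$ contributes to $\bt^{-\nu}$, then $1+|\beta|_j\ge\nu_j$ for all $j>i$. This forces $|\beta|_j\ge|\alpha'|_j$ for all $j$, so the contribution lies in $M_iM^{\alpha'}$. Conversely, the generators $M_i/t_{S_{>i}}$ and the choice $\beta=\alpha'$ contribute all of $M_iM^{\alpha'}$.
\end{proof}

For an $A[\bt]$-module $E$, write $\overline E=E/(\bt-\bd_S)E$.

\begin{lem}\label{lem:specialization}
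Assume that the datum is transverse. Then $\cT_S$ is $\bd$-regular, $\overline{\cT_S}\cong P_{S,i}/N_{S,i}$, and $\widetilde N_{S,i}=N_{S,i}$.
\end{lem}

\begin{proof}
We omit the index $S$ from the graded objects. By Lemma \ref{lem:graded} and transversality, the quotients of $\cL$ by $\cR$, by $\cN$, by $M_i\cL$ and by $\cR+M_i\cL$ are $\bd$-regular. Taking kernels of surjections, so are
\[
\cR/\cN=\ker(\cL/\cN\to\cL/\cR),\qquad\cR/\cP=\ker\big(\cL/M_i\cL\to\cL/(\cR+M_i\cL)\big),
\]
and $\cT=\ker(\cR/\cN\to\cR/\cP)$.

By Lemma \ref{lem:koszul}, an injection of $A[\bt]$-modules whose cokernel is graded and $\bd$-regular stays injective modulo $\bt-\bd_S$. Hence the three maps
\[
\overline\cR\to\overline\cL=A[1/d_S],\qquad\overline{\cR/\cP}\to(A/M_i)[1/d_S],\qquad\overline\cT\to\overline{\cR/\cN}
\]
are injective. The first identifies $\overline\cR$ with $R_S$, and the image of $\cN$ with $N_{S,i}$. The second shows that the image of $\cP$ is $P_{S,i}$. The third then identifies $\overline\cT$ with $P_{S,i}/N_{S,i}$.

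Lemma \ref{lem:koszul} also gives $H_1(\bt-\bd_S,d_i;\cR/\cN)=0$. So $d_i$ is a non-zero-divisor on $R_S/N_{S,i}$, and \eqref{eq:sandwich} yields $\widetilde N_{S,i}=N_{S,i}$.
\end{proof}

\subsection{The panelization theorem for transverse data}

\begin{thm}\label{thm:transverse}
For a transverse deformation datum on any scheme $X$ and any $J\subset I$, the following are equivalent.
\begin{enumerate}
\item $\Theta_J:\D\D_J\to\D_I$ is an isomorphism.
\item The datum is $J$-panelizable.
\item For every $J$-admissible pair $(i,\alpha)$, the pullback of $V(i,\alpha)$ to the closed subscheme $D_i\cap\bigcap_{j\in\supp\alpha}D_j$ is zero.
\end{enumerate}
If $X$ is locally Noetherian, \textup{(iii)} means that $M_i\cap M^\alpha=M_iM^{\alpha'}$ at every point of that subscheme.
\end{thm}

\begin{proof}
The last assertion is Nakayama's lemma. For $i\in K$ and $S\subset J$, consider the $A[\bt]$-modules
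\[
W_S=\cT_S/(\bt-\bd_S,d_i)\cT_S,\qquad W'_S=\cT_S/(\bd_S,d_i)\cT_S.
\]
By Lemma \ref{lem:specialization},
\begin{equation}\label{eq:W}
W_S\cong P_{S,i}/(\widetilde N_{S,i}+d_iP_{S,i}).
\end{equation}
By Lemma \ref{lem:graded}, (iii) holds exactly when $W'_S=0$ for all $i\in K$ and $S\subset J$. Transversality also implies the Cartier hypothesis of Theorem \ref{thm:criterion}, for every sub-datum.

\emph{Step 1: for fixed $i$, all the $W_S$ vanish if and only if all the $W'_S$ vanish.}
It suffices to show that if $S$ is minimal such that one of $W_S$, $W'_S$ is nonzero, then both are nonzero. For $j\in S$, Lemma \ref{lem:basic}(ii) and (iii) give $\cT_S[1/t_j]=\cT_{S\setminus\{j\}}[t_j^{\pm1}]$. Thus $W_S[1/t_j]=W_{S\setminus\{j\}}[1/d_j]$, and $W'_S[1/t_j]$ is a quotient of $W'_{S\setminus\{j\}}[t_j^{\pm1}]$. By minimality these modules vanish, so every $t_j$ acts locally nilpotently on $W_S$ and on $W'_S$. A module with this property is nonzero if and only if it has a nonzero element killed by all the $t_j$, that is, if and only if its top Koszul homology with respect to $\bt$ is nonzero.

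Since $\cT_S$ is $\bd$-regular, Lemma \ref{lem:koszul} shows that the Koszul complexes of $(\bt-\bd_S,d_i)$ and of $(\bd_S,d_i)$ on $\cT_S$ are resolutions of $W_S$ and $W'_S$. Tensoring them with the Koszul complex of $\bt$ gives
\[
H_\bullet(\bt;W_S)\cong H_\bullet(\bt,\bt-\bd_S,d_i;\cT_S)\cong H_\bullet(\bt,\bd_S,d_i;\cT_S)\cong H_\bullet(\bt;W'_S).
\]
The middle isomorphism holds because the two families differ by an invertible matrix. This completes Step 1.

\emph{Step 2: \textup{(iii)} implies \textup{(ii)}.}
By Step 1, $W_J=0$ for every $i\in K$. By \eqref{eq:W}, this is condition (iii) of Theorem \ref{thm:criterion}.

\emph{Step 3: \textup{(i)} implies \textup{(iii)}.}
Fix $i\in K$ and $S\subset J$, and let $e$ be the product of the $d_h$ with $h\in I\setminus(S\cup\{i\})$. Over $A[1/e]$, Lemma \ref{lem:basic}(iii) identifies $\Theta_J$ with $\Theta_{S,S\cup\{i\}}$. Theorem \ref{thm:criterion} and \eqref{eq:W} therefore give $W_S[1/e]=0$. For each such $h$, Lemma \ref{lem:koszul} gives $H_1(\bt-\bd_S,d_i,d_h;\cT_S)=0$, so $d_h$ is a non-zero-divisor on $W_S$. Hence $W_S=0$, and (iii) follows from Step 1.

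Since (ii) implies (i) by definition, the proof is complete.
\end{proof}

Examples \ref{ex:notsuff} and \ref{ex:notnec} show that both implications between (i) and (iii) fail if transversality is replaced by $(C)$.

\section{Deformation space of an arbitrary chain of closed immersions}\label{sec:VR}

Let $Z_n\subset\dots\subset Z_1\subset Z_0$ be any chain of closed immersions, and let $\mathfrak m_i\subset\mathcal O_{Z_0}$ be the ideal of $Z_i$. Put $I=\{1,\dots,n\}$, $X=\A^n_{Z_0}$, $X_i=\A^n_{Z_i}$ and $D_i=V(t_i)$. The deformation space of this datum is denoted by $\Def((Z_i)_{i\in I},Z_0)$. By flat base change, as in \cite[Lemma 5.6]{DM}, the panelization morphism takes the form
\[
\Theta_J:\Def\Big(\Def\big((Z_j\cap Z_i)_{j\in J},Z_i\big)_{i\in K},\ \Def\big((Z_j)_{j\in J},Z_0\big)\Big)\longrightarrow\Def\big((Z_i)_{i\in I},Z_0\big).
\]
According to \cite[Theorem 5.7]{DM}, it is an isomorphism if $Z_0,\dots,Z_n$ are all smooth over a locally Noetherian base.

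\subsection{Panelization}

\begin{thm}\label{thm:VR}
For every chain and every $J\subset I$, the morphism $\Theta_J$ is an isomorphism if and only if
\[
\mathfrak m_i\cap\mathfrak m^\alpha=\mathfrak m_i\,\mathfrak m^{\alpha'}\qquad\text{for every $J$-admissible pair }(i,\alpha).
\]
This holds for all $J$ in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $Z_0$ is a $B$-scheme and $Z_1,\dots,Z_{n-1}$ are smooth over $B$.
\item The immersions $Z_n\subset\dots\subset Z_1$ are $H_1$-regular.
\end{enumerate}
\end{thm}

\begin{proof}
The modules in the definition of transversality, as well as the $V(i,\alpha)$, are of the form $E[t_1,\dots,t_n]$ for an $\mathcal O_{Z_0}$-module $E$. Such a module is regular with respect to the coordinates, and its pullback to a coordinate subspace vanishes if and only if $E=0$. So the datum is transverse, and the equivalence follows from Theorem \ref{thm:transverse}. Condition $(C)$ holds too, so cases (a) and (b) follow from Corollary \ref{cor:unconditional}.
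\end{proof}

\subsection{The polyptych}
The polyptych of \cite[\S5.2]{DM} is the diagram of isomorphisms obtained by panelizing repeatedly the deformation spaces that occur in a panel. We can now say for which chains it exists. Call a chain \emph{panelizable} if all its morphisms $\Theta_J$ are isomorphisms.

\begin{cor}\label{cor:polyptych}
A chain is panelizable if and only if the $n-1$ morphisms $\Theta_{\{i+1,\dots,n\}}$, $1\le i<n$, are isomorphisms. In that case the following chains are panelizable as well:
\begin{enumerate}
\item its subchains;
\item the chains $Z_n\subset\dots\subset Z_h$, with ambient scheme $Z_h$;
\item for each $J$, the chain of the strict transforms of the $Z_i$, $i\in K$, in $\Def((Z_j)_{j\in J},Z_0)$.
\end{enumerate}
Hence the whole polyptych exists exactly for the panelizable chains.
\end{cor}

\begin{proof}
A $J$-admissible pair $(i,\alpha)$ is also $I_{>i}$-admissible. So the first assertion follows from Theorem \ref{thm:VR}, and so does (i). For (ii), use in addition the modular law: $\mathfrak m_i\cap(\mathfrak m^\alpha+\mathfrak m_h)=(\mathfrak m_i\cap\mathfrak m^\alpha)+\mathfrak m_h$ for $h\le i$.

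The datum attached to the chain in (iii) is $(P_{J,i},t_i)_{i\in K}$ on $R_J$, and its deformation algebra is $B_J=R_I$. Let $J'\subset K$. By (i), its sub-datum indexed by $J'$ has deformation algebra $R_{J\cup J'}$. For $i\in K\setminus J'$, the strict transform of $V(P_{J,i})$ has ideal
\[
R_{J\cup J'}\cap P_{J,i}[1/t_{J'}]\subset P_{J\cup J',i}.
\]
The algebra of the $J'$-th panel of this datum is therefore contained in $B_{J\cup J'}=R_I$. It contains $B_J=R_I$ by Proposition \ref{prop:theta}, so the two are equal.
\end{proof}

\begin{ex}[A panelizable chain violating $(R_2)$]
Let $Z_0$ be the integral surface $\Spec k[x,y,z]/(yz-x^2+xy^2)$, with $\mathfrak m_1=(z)$, $\mathfrak m_2=(x,z)$ and $\mathfrak m_3=(x,y,z)$. Take $J=\{2,3\}$, and put $u=x/(t_2t_3)$, $v=y/t_3$ and $w=z/(t_2t_3)$. Then
\[
R_J=k[t_1,t_2,t_3,u,v,w]/(vw-t_2u^2+t_3uv^2),\qquad N_{J,1}=(w).
\]
Neither $t_2$ nor $t_3$ divides $t_2u^2-t_3uv^2$, so $R_J/N_{J,1}$ has no $t_2t_3$-torsion. By Lemma \ref{lem:basic}(i), $P_{J,1}=N_{J,1}$. Thus $\Theta_J$ is an isomorphism, and the equalities of Theorem \ref{thm:VR} hold for $i=1$. They hold for $i=2$ by case (a) applied to $Z_3\subset Z_2\subset Z_0$, since $Z_2\cong\A^1_k$. So the chain is panelizable.

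However, $yz=x^2-xy^2$ lies in $\mathfrak m_1\cap(\mathfrak m_2^2+\mathfrak m_3^3)$ but not in
\[
(\mathfrak m_1\cap\mathfrak m_2^2)+(\mathfrak m_1\cap\mathfrak m_3^3)=\mathfrak m_1\mathfrak m_2+\mathfrak m_1\mathfrak m_3^2=z\cdot(x,z,y^2).
\]
Hence $(R_2)$ does not follow from $(R_1)$, even for Verdier--Rost data.
\end{ex}

\begin{ex}[Quasi-regularity is not enough]
We use a standard example of a quasi-regular zero-divisor. Let $Z_0=\Spec k[x,w_0,w_1,\dots]$, let $\mathfrak m_2$ be generated by all the variables, and let
\[
\mathfrak m_1=(xw_0,\ w_l-xw_{l+1}:l\ge0).
\]
The ideal of $Z_2$ in $Z_1$ is $(x)$, and $\mathcal O_{Z_1}/(x^r)=k[x]/(x^r)$ for all $r$. So $Z_2\subset Z_1$ is a quasi-regular immersion.

We have $xw_0\in\mathfrak m_1\cap\mathfrak m_2^2$. Suppose that $xw_0=a\,xw_0+\sum_{l<q}a_l(w_l-xw_{l+1})$ with $a,a_l\in\mathfrak m_2$. Substituting $x^{q-l}w_q$ for $w_l$, for $l<q$, gives $(1-b)x^{q+1}w_q=0$ for a polynomial $b$ without constant term. This is impossible, so $xw_0\notin\mathfrak m_1\mathfrak m_2$ and $\Theta_{\{2\}}$ is not an isomorphism. Thus $H_1$-regularity cannot be weakened to quasi-regularity in Corollary \ref{cor:unconditional} or Theorem \ref{thm:VR}.
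\end{ex}

\appendix
\section{Two lemmas on Koszul homology}\label{app}

A finite family $f$ in a ring $C$ is \emph{$H_1$-regular} if $H_1(f;C)=0$. We use the following standard facts; see \cite[More on Algebra, ``The Koszul complex'' and ``Koszul regular sequences'']{St}.
\begin{itemize}[leftmargin=3em]
\item[(K1)] Families which differ by an invertible matrix have isomorphic Koszul complexes. Koszul homology commutes with flat base change.
\item[(K2)] If $(f,g)$ is $H_1$-regular in $C$, then $g$ is $H_1$-regular in $C/(f)$. The converse holds if $f$ is $H_1$-regular.
\item[(K3)] For an element $c$, the Koszul complex of $(f,c)$ on a module $E$ is the cone of $c$ acting on that of $f$. In particular, if $H_1(f,c;E)=0$, then $c$ is a non-zero-divisor on $E/(f)E$.
\end{itemize}

For $m=1$, the first lemma is the usual presentation of an affine blow-up algebra \cite{Da}. The induction step adapts the proof of that case given in \cite{St}.

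\begin{lem}\label{lem:presentation}
Let $x_1,\dots,x_m$ be finite families in a ring $C$, and let $c_1,\dots,c_m\in C$. Assume that $(x_1,\dots,x_l,c_l)$ is $H_1$-regular for each $l$. Let $u_l$ be a family of indeterminates of the same length as $x_l$. Then the natural map
\[
C_m=C[u_1,\dots,u_m]/(c_l\cdots c_mu_l-x_l)_{1\le l\le m}\longrightarrow C[1/(c_1\cdots c_m)]
\]
is injective.
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Write $C_{m-1}=C[u]/(\rho)$, where $u=(u_1,\dots,u_{m-1})$ and $\rho=(c_l\cdots c_{m-1}u_l-x_l)_{l<m}$. By (K2), the family $(u,x_1,\dots,x_m,c_m)$ is $H_1$-regular in $C[u]$. By (K1), so is $(\rho,u,x_m,c_m)$. Putting $y=(u,x_m)$, we deduce from (K2) that $(y,c_m)$ is $H_1$-regular in $C_{m-1}$.

For a new family of indeterminates $v$, eliminating $u$ gives $C_{m-1}[v]/(c_mv-y)\cong C_m$. By (K1), the family $(c_mv-y,c_m)$ is $H_1$-regular in $C_{m-1}[v]$. So $c_m$ is a non-zero-divisor on $C_m$, by (K3). Thus $C_m$ embeds in $C_m[1/c_m]=C_{m-1}[1/c_m]$, and the induction hypothesis concludes the proof.
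\end{proof}

The second lemma uses the notation of Section \ref{sec:transverse}.

\begin{lem}\label{lem:koszul}
Let $Q$ be a $\Z^S$-graded module over $A[t_j:j\in S]$ which is $\bd$-regular as an $A$-module. For all $T\subset S$ and $U\subset I\setminus T$,
\[
H_p\big((t_j-d_j)_{j\in T},\bd_U;Q\big)=0\qquad\text{for }p>0.
\]
\end{lem}

\begin{proof}
Call a complex \emph{acyclic} if its homology vanishes in positive degrees. We use induction on the cardinality of $T$, the case $T=\emptyset$ being the hypothesis. Choose $j\in T$, and let $F$ be the Koszul complex attached to $(T\setminus\{j\},U)$. Its differentials preserve the degree in $t_j$, so $F=\bigoplus_{a\in\Z}F^{(a)}$ as a complex, with $t_jF^{(a)}\subset F^{(a+1)}$. Apply the induction hypothesis to $(T\setminus\{j\},U)$ and to $(T\setminus\{j\},U\cup\{j\})$. It shows that each $F^{(a)}$ is acyclic, and that so is the cone of $d_j$ on $F^{(a)}$.

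The Koszul complex attached to $(T,U)$ is the cone of $t_j-d_j$ on $F$. It is the filtered union of the subcomplexes
\[
G_{a,b}=\operatorname{Cone}\Big(\bigoplus_{a\le r<b}F^{(r)}\xrightarrow{\ t_j-d_j\ }\bigoplus_{a\le r\le b}F^{(r)}\Big),\qquad a\le b.
\]
We have $G_{b,b}=F^{(b)}$, and for $a<b$ the quotient $G_{a,b}/G_{a+1,b}$ is the cone of $-d_j$ on $F^{(a)}$. Hence every $G_{a,b}$ is acyclic, and so is their union.
\end{proof}

\begin{thebibliography}{DFJ}

\bibitem[Al]{Al} P. Aluffi, \emph{Shadows of blow-up algebras}, Tohoku Math. J. 56 (2004), 593--619.

\bibitem[Da]{Da} E. D. Davis, \emph{Ideals of the principal class, $R$-sequences and a certain monoidal transformation}, Pacific J. Math. 20 (1967), 197--205.

\bibitem[DFJ]{DFJ} F. D\'eglise, N. Feld and F. Jin, \emph{Homotopy coherent Gysin functoriality}, arXiv:2605.01855.

\bibitem[DM]{DM} A. Dubouloz and A. Mayeux, \emph{A polyptych of multi-centered deformation spaces}, arXiv:2411.15606. Numbering refers to the version with three appendices, one of them joint with S. Brochard.

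\bibitem[Ke]{Ke} S. Keel, \emph{Intersection theory of linear embeddings}, Trans. Amer. Math. Soc. 335 (1993), 195--212.

\bibitem[Ma]{Ma} A. Mayeux, \emph{Multi-centered dilatations, congruent isomorphisms and Rost double deformation space}, arXiv:2303.07712.

\bibitem[NS]{NS} A. Nasrollah Nejad and A. Simis, \emph{The Aluffi algebra}, arXiv:1101.0464.

\bibitem[RR]{RR} L. J. Ratliff, Jr. and D. E. Rush, \emph{Two notes on reductions of ideals}, Indiana Univ. Math. J. 27 (1978), 929--934.

\bibitem[Ro]{Ro} M. Rost, \emph{Chow groups with coefficients}, Doc. Math. 1 (1996), 319--393.

\bibitem[St]{St} The Stacks Project Authors, \emph{The Stacks Project}, \texttt{https://stacks.math.columbia.edu}.

\bibitem[VV]{VV} P. Valabrega and G. Valla, \emph{Form rings and regular sequences}, Nagoya Math. J. 72 (1978), 93--101.

\end{thebibliography}

\end{document}
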